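\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,booktabs}
\usepackage[colorlinks]{hyperref}
\newcommand{\E}{\mathbb{E}}\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The limit laws of algebraic generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the limit distributions of bivariate algebraic generating functions with
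non-negative coefficients, without any assumption on their singularities. The marked
parameter splits asymptotically into finitely many components, each with a linear centre,
a scale $n^\gamma$ with $\gamma$ rational, and a limit law. We then characterize the laws
that occur on growing scales. Up to translation, they are those whose product with the
$\gamma$-th power of an independent Gamma variable has an algebraic characteristic
function, and which are bounded if $\gamma=1$. As applications, a half-normal limit forces
the scale $\sqrt n$ and an integer counting exponent, the exponential law never occurs, and
for context-free specifications the only possible scales are $1$ and $n^{1/2^k}$, $k\ge0$.
\end{abstract}

\section{Introduction}

Suppose that $f(z,u)=\sum f_{nk}z^nu^k$ counts objects by their size $n$ and by the value
$k$ of a parameter, and let $X_n$ be the parameter of a random object of size $n$. An
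analytic scheme is a theorem that reads the limit law of $X_n$ off the singularities of $f$.

There is a long list of schemes. A smoothly moving singularity gives a Gaussian law; see
\cite{Hw,Dr,FS}, and \cite{MR} for a multivariate approach. Square-root singularities give
the Rayleigh law of Drmota and Soria \cite{DS} and, when more derivatives vanish, the
half-normal law of Wallner \cite{Wa}. Critical compositions give the map-Airy law
\cite{BFSS} and Mittag-Leffler laws \cite{BKW}. Rational models with several components
give piecewise polynomial densities \cite{GL}.

Each of these results prescribes a type of singularity and returns one family of laws. Yet
many of their applications, to words, trees, lattice paths and maps, belong to a single
class, that of algebraic functions. Two questions then suggest themselves. \emph{Does every
algebraic generating function have a limit behaviour? Which laws can occur?} No finite list
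will do, because the examples of \cite{BBPT,BD} approximate any prescribed shape. The
closest general result we know is due to Chapuy \cite{Ch}. For algebraic $f$ he obtains
convergence of moments, provided that a recurrence for the moments and its initial values
have a suitable singular form. This leaves out laws with infinite moments and parameters
that live on several scales, and it gives no converse.

We answer both questions. Theorem~\ref{thm:main} is a scheme whose only hypotheses are
algebraicity and positivity. It decomposes $X_n$ into finitely many components
$\mu n+n^\gamma Y$, where the exponents $\gamma$ come from Newton polygons.
Theorem~\ref{thm:class} characterizes the limit laws. If $G_\beta$ denotes an independent
Gamma variable of shape $\beta$, the decisive condition is that
\begin{equation}\label{eq:A}
 A(t)=\E\exp\big(it\,G_\beta^{\gamma}\,Y\big),\qquad t>0,
\end{equation}
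be an algebraic function. Table~\ref{tab} shows how the classical laws fit in.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Law of $Y$ & $\gamma$ & $\beta$ & $A(t)$\\
\midrule
Normal $\mathcal N(0,\sigma^2)$ & $1/2$ & any & $(1+\sigma^2t^2/2)^{-\beta}$\\
Half-normal $\mathcal H(\sigma)$ & $1/2$ & $1$ & $(1-i\sigma t/\sqrt2)^{-1}$\\
Rayleigh $\mathcal R(\sigma)$ & $1/2$ & $1/2$ & $(1-i\sigma t/\sqrt2)^{-1}$\\
Mittag-Leffler of index $\gamma$ & in $(0,1)$ & $1$ & $(1-it)^{-1}$\\
Stable of index $1/\gamma$ (e.g.\ map-Airy) & in $[1/2,1)$ & any & $(1+ct^{1/\gamma})^{-\beta}$\\
Uniform on $[0,1]$ & $1$ & $2$ & $(1-it)^{-1}$\\
\bottomrule
\end{tabular}
\caption{Some algebraic laws. The exponents $\beta$ and $\gamma$ are rational.}\label{tab}
\end{table}

A classification also says what cannot happen. We obtain a converse to the half-normal and
Rayleigh schemes, and we show that the fluctuation exponents of context-free specifications
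are powers of $1/2$. The latter is a distributional counterpart of the theorem of Banderier
and Drmota \cite{BD} on dyadic counting exponents. All our results concern weak convergence.
Unlike \cite{DS,Wa}, we prove no local laws and do not treat transcendental functions.

\medskip\noindent{\bf Plan of this article.}
Section~\ref{sec:scheme} contains the general scheme. In Section~\ref{sec:class} we prove
the classification, whose main part is the construction of a generating function with a
given limit law. Section~\ref{sec:app} treats the applications.

\section{The algebraic limit theorem}\label{sec:scheme}

We write $f_n=\sum_kf_{nk}$ and, if $f_n>0$, we define $X_n$ by $\PR(X_n=k)=f_{nk}/f_n$.

\medskip\noindent\textbf{\textit{Hypothesis [A]:}}
The series $f(z,u)=\sum_{n,k\ge0}f_{nk}z^nu^k$ has real coefficients $f_{nk}\ge0$, finitely
many of which are non-zero for each $n$. It is algebraic over $\C(z,u)$ and is not a
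polynomial.\hfill$\lozenge$\medskip

An algebraic series over a valued field has a positive radius of convergence. Applied to
$\C(u)$ with the degree valuation, this gives $X_n=O(n)$. The series $f(z,1)$ is algebraic
and has a singularity at its radius of convergence $\rho\in(0,\infty)$. For $n\geq1$ the law
of $X_n$ does not change if we replace $f$ by $c\,(z\partial_z)^mf(\rho z,u)$. We may
therefore assume that $f$ is \emph{normalized}:
\[
 f(r,1)\sim\Gamma(\beta)(1-r)^{-\beta}\quad(r\uparrow1),\qquad \beta\in\Q,\quad\beta>1 .
\]
Put $w_n=n^{1-\beta}f_n$. By singularity analysis \cite[Section VII.7]{FS},
\begin{equation}\label{eq:w}
 w_n=\sum_{\omega}c_\omega\omega^{-n}+o(1),\qquad c_1=1,
\end{equation}
where $\omega$ runs over the singularities of $f(z,1)$ on the unit circle.

Let $P(z,u,y)$ be the irreducible polynomial with $P(z,u,f)=0$. Multiply its leading
coefficient, its constant coefficient and its discriminant with respect to $y$, and remove
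the factors that depend only on $u$. Call the result $R(z,u)$, and let
\[
 \Omega=\{\omega:\ |\omega|=1,\ R(\omega,1)=0\}.
\]
This set is finite. A sequence of indices $n\to\infty$ is \emph{admissible} if along it
$\omega^n$ converges for each $\omega\in\Omega$ and $w_n$ has a positive limit. Such
sequences exist by \eqref{eq:w}; see also Remark~\ref{rem:adm}.

\begin{definition}
Let $\beta>0$ and $0<\gamma\le1$ be rational. A real random variable $Y$ is
\emph{$(\beta,\gamma)$-algebraic} if the function \eqref{eq:A} is algebraic on $t>0$. Here
$G_\beta$ is independent of $Y$ and has density $x^{\beta-1}e^{-x}/\Gamma(\beta)$.
\end{definition}

\begin{theorem}[Algebraic limit theorem]\label{thm:main}
Let $f$ satisfy {\rm[A]} and be normalized. There are finitely many pairs
$(\mu_j,\gamma_j)\in\R\times(\Q\cap[0,1])$ with the following property. Along every
admissible sequence, $\N$ can be partitioned into sets $K_{n,j}$ such that
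$\PR(X_n\in K_{n,j})$ has a limit $p_j$ and, whenever $p_j>0$,
\[
 \frac{X_n-\mu_jn}{n^{\gamma_j}}\ \xrightarrow{\ d\ }\ Y_j
 \qquad\text{conditionally on }X_n\in K_{n,j}.
\]
\begin{enumerate}
\item If $\gamma_j>0$, then $Y_j$ is $(\beta,\gamma_j)$-algebraic and has a density. It is
bounded if $\gamma_j=1$.
\item If $\gamma_j=0$, then $\mu_j$ is rational, say with denominator $q$. The variable
$qY_j$ is integer-valued, and $\E\,u^{qY_j}$ is piecewise algebraic on $|u|=1$.
\end{enumerate}
\end{theorem}

Besides Puiseux expansions, we use two standard tools.
\begin{itemize}
\item[(T1)] Consider a family of real functions on intervals that is semialgebraic, or more
generally definable in $\R_{\rm an}$ (that is, analytic functions restricted to compact boxes
are also allowed). Then its members are piecewise monotone, with a uniformly bounded number
of pieces \cite{vdD1,vdD2}. So their total variation is at most a constant times their
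supremum norm. Continuous branches of algebraic functions, such as $f$ on
$\{|z|<1,\ |u|=1\}$, are semialgebraic.
\item[(T2)] Let $\psi$ be smooth and real on an interval $I$. If $\psi'$ is monotone and
$|\psi'|\ge\lambda$, or if $|\psi''|\ge\lambda^2$, then
$|\int_Iae^{i\psi}|\le C\lambda^{-1}(\sup|a|+\operatorname{Var}a)$. This is van der Corput's
lemma \cite[Chapter VIII]{St}.
\end{itemize}

\subsection{Algebraic laws}

Let $Y$ be $(\beta,\gamma)$-algebraic with characteristic function $\varphi$, and put
$\alpha=1/\gamma$. The functions
\[
 B_\pm(s)=\int_0^\infty x^{\beta-1}e^{-sx}\varphi(\pm x^\gamma)\,dx
\]
are holomorphic for $\Re s>0$. For real $s$ they are complex conjugates, and
$B_+(s)=\Gamma(\beta)s^{-\beta}A(s^{-\gamma})$. So they are algebraic. Differentiation shows
that $Y$ is also $(\beta+1,\gamma)$-algebraic. Using the Puiseux expansion at infinity, we
have for $\Re s>0$ and some $\delta>0$
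\begin{equation}\label{eq:B}
 |B_\pm(s)|\le\Gamma(\beta)(\Re s)^{-\beta},\qquad
 B_\pm(s)=\Gamma(\beta)s^{-\beta}\big(1+O(|s|^{-\delta})\big)\quad(s\to\infty).
\end{equation}

\begin{lemma}\label{lem:law}
\begin{enumerate}
\item The function $\varphi$ has bounded variation on compact intervals, and
\[
 \varphi(t)=\sum_{j=0}^re^{iy_jt^\alpha}U_j(t)\qquad(t\ge1),
\]
with distinct real numbers $y_0=0,y_1,\dots,y_r$. The $U_j$ are smooth and bounded, with
asymptotic expansions in rational powers of $t$ that can be differentiated termwise.
\item The law of $Y$ has a $C^\infty$ density outside a finite set. If $\gamma<1$, this set
can be taken to be $\{0\}$.
\item If $\gamma<1$ and $\PR(Y=0)=0$, there is $\delta>0$ such that, uniformly for
$x\in\R$ and $1\le t_1\le t_2$,
\[
 \varphi(t_1)=O(t_1^{-\delta}),\qquad
 \int_{t_1}^{t_2}\varphi'(t)e^{-itx}\,dt=O(t_1^{-\delta}).
\]
\end{enumerate}
\end{lemma}

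\begin{proof}
1. We may assume $\beta>1$. Then
$x^{\beta-1}\varphi(x^\gamma)=\frac1{2\pi i}\int e^{sx}B_+(s)\,ds$ along any line $\Re s=c>0$.
Integrating the expansion of $B_+$ at infinity termwise gives a convergent Puiseux series
for $\varphi$ on $t>0$, hence bounded variation. For large $x$, move the contour into the
left half-plane, leaving Hankel loops around the singularities $iy_j$ on the imaginary axis.
Watson's lemma gives the expansions, and the exponentially small remainder is put into
$U_0$. The $U_j$ are bounded because, by \eqref{eq:B}, each singularity has order at most
$\beta$.

2. Cut $\varphi$ smoothly into a compactly supported part, terms $e^{iy_jt^\alpha}U_j(t)$
supported in $t\ge1$, and their mirror images. In the inverse Fourier transform at $x$, the
phase has derivative $\alpha y_jt^{\alpha-1}-x$. For large $t$ this stays away from zero,
locally uniformly in $x$, provided that $x\ne0$ (if $\alpha>1$) or $x\ne y_j$ (if
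$\alpha=1$). Repeated integration by parts proves smoothness at these points.

3. Let $t^{-a_j}$ be the leading power of $U_j$, with $a_j=\infty$ if there is none. The
mean value of $\varphi$ on $(0,\infty)$ equals both $U_0(\infty)$ and $\PR(Y=0)$. So $a_0>0$.

We claim that $a_j>\alpha/2$ for $j\ge1$. Take a smooth non-zero function $\chi\ge0$
supported in $[1,2]$, and put $K_T(x)=\int e^{itx-iy_jt^\alpha}\chi(t/T)\,dt$. By (T2),
$K_T(x)$ is $O(T^{1-\alpha/2})$ uniformly in $x$, and $O(T^{1-\alpha})$ for each fixed $x$.
Dominated convergence gives $\E K_T(Y)=o(T^{1-\alpha/2})$. On the other hand,
\[
 \E K_T(Y)=\int\varphi(t)e^{-iy_jt^\alpha}\chi(t/T)\,dt
 =\int U_j(t)\chi(t/T)\,dt+O(T^{1-\alpha}),
\]
and the last integral has exact order $T^{1-a_j}$. This proves the claim.

On a subinterval of $[T,2T]$, the $j$-th term of $\varphi'$ therefore contributes
$O(T^{\alpha-1-a_j}T^{1-\alpha/2})=O(T^{-\delta})$ by (T2), and $U_0'$ contributes
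$O(T^{-\delta})$. Now sum over dyadic $T$.
\end{proof}

\subsection{From scaling limits to coefficients}

The first lemma replaces the analytic continuation to a uniform $\Delta$-domain that is
assumed in the classical schemes. The idea of controlling growth through bounded valence
comes from the theory of multivalent functions \cite{Ha}.

\begin{lemma}\label{lem:bound}
For $|z|<1$ and $|u|=1$, let $d$ be the minimum of $1$ and the distance from $z$ to the
zeros of $R(\cdot,u)$. Then $|f(z,u)|\le Cd^{-\beta}$, where $C$ is independent of $z$ and $u$.
In particular, $1\in\Omega$.
\end{lemma}

\begin{proof}
By continuity we may omit the finitely many $u$ at which a removed factor vanishes. Then
$f(\cdot,u)$ extends to a holomorphic function without zeros on the disc $\Delta$ of centre
$z$ and radius $d$. Write this function as $e^L$. The roots of $P$ in $y$ are distinct over
$\Delta$, so $e^L$ is either constant or takes each value at most $p=\deg_zP$ times. Hence
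$L(\Delta)$ contains no disc of radius greater than $\pi(p+1)$. By Bloch's theorem,
$|L'|\le C/d$ on the concentric disc of radius $d/2$. With $z'=(1-d/2)z$, positivity gives
\[
 |f(z,u)|\le C|f(z',u)|\le Cf(1-d/2,1)\le C'd^{-\beta}.\qedhere
\]
\end{proof}

Fix $\mu\in\R$. For $\omega\in\Omega$, $\Re s>0$ and real $\tau$, put
\[
 f_\omega(s,\tau)=f(\omega e^{-s-i\mu\tau},e^{i\tau}).
\]
For small $\eps>0$, positivity gives $|\eps^\beta f_\omega(\eps s,\tau)|\le C(\Re s)^{-\beta}$.

\begin{lemma}\label{lem:newton}
There are rational numbers $1=\sigma_0>\sigma_1>\dots>\sigma_r=0$, depending on $\mu$, such
that the following holds for all $\omega\in\Omega$ as $\eps\downarrow0$.
\begin{enumerate}
\item For rational $\gamma>0$ and $t\ne0$, the limit
$\Phi_\omega(s,t)=\lim\eps^\beta f_\omega(\eps s,\eps^\gamma t)$ exists. It is holomorphic and
algebraic in $s$, and
$\Phi_\omega(\lambda s,\lambda^\gamma t)=\lambda^{-\beta}\Phi_\omega(s,t)$ for $\lambda>0$.
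\item For $1\le i\le r$ there are constants $c_\pm$ such that
$\eps^\beta f_\omega(\eps s,\tau)\to c_\pm s^{-\beta}$ whenever
$\eps^{\sigma_{i-1}}\ll\pm\tau\ll\eps^{\sigma_i}$.
\item For fixed $t$ we have $\eps^\beta f_\omega(\eps s,t)\to c(t)s^{-\beta}$. If $\mu$ is
irrational, then $c=0$ almost everywhere. If $q\mu\in\Z$, then $c$ is a semialgebraic
function of $e^{it/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $P(\omega e^{-s-i\mu\tau},e^{i\tau},y)=\sum p_{hjl}s^h\tau^jy^l$, which is not the zero
series. The function $g=\eps^\beta f_\omega(\eps s,\tau)$ satisfies
\begin{equation}\label{eq:newton}
 \sum p_{hjl}\,\eps^{h-\beta l}\tau^j\,s^hg^l=0 .
\end{equation}
The points $(a,j)=(h-\beta l,j)$ with $p_{hjl}\ne0$ lie in finitely many translates of $\N^2$,
so their Newton polygon has finitely many edges. Let the $\sigma_i$ consist of $0$, $1$, and
all $\gamma\in(0,1)$ for which $a+\gamma j$ is minimal along an edge, for some $\omega$. By
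Dickson's lemma, any subsum of \eqref{eq:newton} is bounded by a constant times finitely many
of its own monomials $\eps^a|\tau|^j$.

1. Put $\tau=\pm\eps^\gamma$ and divide \eqref{eq:newton} by the smallest power of $\eps$. We
find a non-zero polynomial $Q$ with $Q(s,g)\to0$. For all but finitely many $s$, the limit
points of $g$ thus lie in a finite set. They form a connected set, so $g$ converges.
Vitali's theorem extends the convergence to all $s$, and $Q(s,\Phi_\omega(s,\pm1))=0$.
Replacing $\eps$ by $\lambda\eps$ gives the other values of $t$ and the homogeneity.

2. A single vertex $(a,j)$ minimizes $a+\gamma j$ for all
$\gamma\in(\sigma_i,\sigma_{i-1})$. For any other point $(a',j')$, the ratio
$\eps^{a'-a}|\tau|^{j'-j}$ tends to $0$. Indeed, it is at most
$(|\tau|\eps^{-\sigma_i})^{j'-j}$ if $j'>j$, and at most
$(\eps^{\sigma_{i-1}}/|\tau|)^{j-j'}$ if $j'<j$, while $a'>a$ if $j'=j$. So at $s=1$ a fixed
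non-zero polynomial in $g$ tends to $0$. The regions
$\{0<\eps<\eta,\ \eps^{\sigma_{i-1}}/\eta<\pm\tau<\eta\eps^{\sigma_i}\}$ are connected, hence $g$
has a limit $c_\pm$. Rescaling $\eps$ gives the claim for $s>0$, and Vitali's theorem gives it
for all $s$.

3. The limit exists by the Puiseux expansion of $f(\cdot,e^{it})$. By Lemma~\ref{lem:bound}
it vanishes unless $R(\omega e^{-i\mu t},e^{it})=0$. For irrational $\mu$, this is a non-zero
exponential polynomial in $t$. For rational $\mu$, use the Tarski--Seidenberg theorem.
\end{proof}

The next proposition passes from these limits to a fixed size $n$. The singularities of
$f(\cdot,u)$ may move in any way with $u$. Those that do not follow one of the curves
$z=\omega u^{-\mu}$ closely are removed by averaging over $u$.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $b_n\to\infty$ or $b_n\equiv1$. Suppose that
$n^{-\beta}f_\omega(s/n,t/b_n)\to\Phi_\omega(s,t)$ for all $\omega\in\Omega$, $\Re s>0$ and $t\ne0$.
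Then there are finite complex measures $\nu_\omega$ on $\R$, with $|\nu_\omega|\le\nu_1$, such
that
\[
 L_n:=n^{1-\beta}\sum_kf_{nk}\,\delta_{(k-\mu n)/b_n}
 \quad\text{satisfies}\quad L_n-\sum_{\omega\in\Omega}\omega^{-n}\nu_\omega\to0
\]
vaguely. The Fourier transform $\int e^{itx}\nu_\omega(dx)$ equals almost everywhere
\[
 \varphi_\omega(t)=\frac1{2\pi}\int_\R e^{1+iy}\Phi_\omega(1+iy,t)\,dy .
\]
\end{proposition}

\begin{proof}
Write $\tau=t/b_n$. By Cauchy's formula, the Fourier transform of $L_n$ is
\begin{equation}\label{eq:cauchy}
 \widehat L_n(t)=\frac{n^{1-\beta}}{2\pi}\int_{-\pi}^{\pi}
 f(e^{-1/n+i\theta-i\mu\tau},e^{i\tau})\,e^{1-in\theta}\,d\theta .
\end{equation}
We first prove that
\begin{equation}\label{eq:weak}
 \int_I\Big(\widehat L_n(t)-\sum_\omega\omega^{-n}\varphi_\omega(t)\Big)dt\to0
\end{equation}
for every short compact interval $I$ that avoids a certain closed countable set. It suffices
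to find a subsequence of any given sequence along which this holds.

\emph{The relevant roots.} If $b_n\to\infty$, we only require $0\notin I$. The roots of
$R(\cdot,e^{i\tau})$ are Puiseux series in $|\tau|$, and we keep those that tend to the unit
circle as $\tau\to0$. If $b_n\equiv1$, we choose $I$ so that the roots are analytic on $I$ and
each has modulus $1$ either everywhere or nowhere on $I$. We keep the roots of the first
kind. In both cases the other roots stay away from the unit circle.

For each retained root $\zeta_j$ put $\theta_j(\tau)=\arg\zeta_j(\tau)+\mu\tau$. Add to this list
the constant functions $\arg\omega$, $\omega\in\Omega$. If $b_n\equiv1$, we further require that
each of the analytic functions $\theta_j'$ and $e^{i\theta_j}-e^{i\theta_l}$ vanish either
everywhere or nowhere on $I$. Note that a constant $\theta_j$ has $e^{i\theta_j}\in\Omega$,
since $R(e^{i\theta_j-i\mu\tau},e^{i\tau})$ then vanishes identically. Lemma~\ref{lem:bound}
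and the trivial bound $|f|\le Cn^\beta$ give
\begin{equation}\label{eq:peaks}
 n^{-\beta}|f(e^{-1/n+i\theta-i\mu\tau},e^{i\tau})|
 \le C\sum_j\big(1+n|e^{i\theta}-e^{i\theta_j}|\big)^{-\beta}.
\end{equation}
The same bound holds for all $\tau$ if all non-zero roots are listed. Since $\beta>1$,
Fatou's lemma shows that $\int|\Phi_\omega(1+iy,t)|\,dy$ is bounded in $t$.

\emph{Clusters.} Uniformly on $I$, each distance $|e^{i\theta_j}-e^{i\theta_l}|$ is either zero
or of exact order $b_n^{-\kappa}$ for some $\kappa\ge0$. After passing to a subsequence, $n$
times this distance is either bounded or tends to infinity. Call $j$ and $l$ equivalent in
the first case. Choose a representative in each class, a constant one if possible. Every
$\omega\in\Omega$ then represents exactly one class.

By \eqref{eq:peaks}, we may restrict \eqref{eq:cauchy} to the windows $\theta=\theta_j-y/n$,
$|y|\le K$, around the representatives, with an error $O(K^{1-\beta})$ for large $K$. For large
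$n$ these windows are disjoint. The window around $\theta_j$ contributes
\begin{equation}\label{eq:window}
 \frac{e^{-in\theta_j}}{2\pi}\int_{-K}^Ke^{1+iy}\,
 n^{-\beta}f\big(e^{-(1+iy)/n}e^{i\theta_j-i\mu\tau},e^{i\tau}\big)\,dy .
\end{equation}

If $e^{i\theta_j}=\omega$ is constant, the integrand converges boundedly to
$e^{1+iy}\Phi_\omega(1+iy,t)$.

Otherwise, the derivative of $n\theta_j(t/b_n)$ in $t$ tends to infinity in modulus,
uniformly on $I$, and has boundedly many monotone pieces. This is clear if $b_n\equiv1$. If
$b_n\to\infty$, then $\theta_j(\tau)=\theta_j(0)+c|\tau|^\kappa+\cdots$ with $c\neq0$, and
$nb_n^{-\kappa}\to\infty$ because $\theta_j$ is not equivalent to the constant $\theta_j(0)$.
Moreover, $e^{i\theta_j-i\mu\tau}=\zeta_j/|\zeta_j|$, and $f(v\zeta_j/|\zeta_j|,u)$ is a
semialgebraic function of $v$ and $u=e^{i\tau}$. By (T1), the integrand of \eqref{eq:window}
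has bounded variation in $t$, uniformly in $n$ and $y$. By (T2), the integral of
\eqref{eq:window} over $I$ tends to $0$.

Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{eq:weak}.

\emph{The measures.} The functions $\widehat L_n$ and $\varphi_\omega$ are uniformly bounded,
and the indicators of our intervals span a dense subspace of $L^1(\R)$. So for every Schwartz
function $h(x)=\int\tilde h(t)e^{itx}dt$,
\[
 L_n(h)=\sum_\omega\omega^{-n}\int\tilde h\,\varphi_\omega+o(1).
\]
Hence $\int\tilde h\varphi_\omega$ is the Ces\`aro limit of $\omega^nL_n(h)$. As the $L_n$ are
positive measures of bounded mass $w_n$, this limit is given by a finite measure $\nu_\omega$,
and $|\nu_\omega(h)|\le\nu_1(|h|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an admissible sequence, with $w_n\to w$ and $\omega^{-n}\to\xi_\omega$. Whenever
Proposition~\ref{prop:transfer} applies, the law of $(X_n-\mu n)/b_n$ converges vaguely to
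$w^{-1}\sum\xi_\omega\nu_\omega$. By Lemma~\ref{lem:newton} it applies in three cases.

First, let $b_n=n^\gamma$ with $\gamma\in\Q\cap(0,1]$, and call the limit $\nu^{\mu,\gamma}$. The
function $\Phi_\omega(\cdot,t)$ is algebraic and $O((\Re s)^{-\beta})$, hence
$O(|s|^{-\beta})$ at infinity. By homogeneity, its inverse Laplace transform is
$x^{\beta-1}\varphi_\omega(x^\gamma t)$. Thus
\begin{equation}\label{eq:laplace}
 \int_0^\infty x^{\beta-1}e^{-x}\,\widehat{\nu}_\omega(x^\gamma t)\,dx
 =\Phi_\omega(1,t)=t^{-\beta/\gamma}\Phi_\omega(t^{-1/\gamma},1)\qquad(t>0).
\end{equation}
So $\nu_1$ and $\nu^{\mu,\gamma}$ are multiples of $(\beta,\gamma)$-algebraic laws. Removing an
atom at $0$ changes \eqref{eq:laplace} by a constant. For $\gamma=1$, removing an atom at $a$
changes it by a multiple of $(1-iat)^{-\beta}$. Both operations preserve algebraicity.

Second, let $n^{\sigma_i}\ll b_n\ll n^{\sigma_{i-1}}$. Then $\varphi_\omega$ is constant on each
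half-line. Since $\widehat\nu_\omega$ is continuous, $\nu_\omega$ is a multiple of $\delta_0$. The
limit is therefore $m_i\delta_0$, where $m_i$ does not depend on the choice of $b_n$. As this
holds for all such $b_n$, we get $\PR(|X_n-\mu n|\le b_n)\to m_i$.

Third, let $b_n=1$, and call the limit $\nu^{\mu,0}$. By part 3 of Lemma~\ref{lem:newton}, it is
zero for irrational $\mu$, and otherwise it has the form stated in the theorem.

It remains to see that no mass is lost between the scales. Since $X_n=O(n)$, the measure
$\nu^{0,1}$ is a probability measure with compact support. Its atoms are among those of the
corresponding measure $\nu_1$. By Lemma~\ref{lem:law} these form a finite set, which does not
depend on the admissible sequence.

Let $\mu$ be in this set. In the second case above, choose $b_n$ so that
$n^{\sigma_{i-1}}/b_n$, or else $b_n/n^{\sigma_i}$, tends to infinity sufficiently slowly. This
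gives
\begin{equation}\label{eq:mass}
 \nu^{\mu,\sigma_{i-1}}(\{0\})=m_i=\nu^{\mu,\sigma_i}(\R)\qquad(1\le i\le r).
\end{equation}
Put $b_{n,i}=n^{(\sigma_{i-1}+\sigma_i)/2}$, as well as $b_{n,r+1}=-1$ and $m_{r+1}=0$. To the pair
$(\mu,\sigma_i)$, $1\le i\le r$, assign the set
\[
 \{k:\ b_{n,i+1}<|k-\mu n|\le b_{n,i}\}.
\]
For large $n$ all these sets are disjoint. The probability of this set tends to
$m_i-m_{i+1}$. The law of $(X_n-\mu n)/n^{\sigma_i}$, restricted to it, converges vaguely to
$\nu^{\mu,\sigma_i}-m_{i+1}\delta_0$. By \eqref{eq:mass} the masses agree, so the convergence is
weak. For $i<r$ the limit has a density, by \eqref{eq:mass} and Lemma~\ref{lem:law}.

Finally, assign the remaining integers to the pair $(0,1)$. For each $\mu$ we have removed
the mass $m_1=\nu^{0,1}(\{\mu\})$ from a window of width $o(n)$ around $\mu n$. So on the
remaining set the law of $X_n/n$ converges to the non-atomic part of $\nu^{0,1}$, which has a
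density.
\end{proof}

The proof is also a recipe. The exponents are read off the edges of the Newton polygon of
\eqref{eq:newton}, the functions $\Phi_\omega$ are roots of the edge polynomials, and
\eqref{eq:laplace} identifies the law. Laplace relations of this kind between scaling
functions and limit laws are classical; see Richard \cite{Ri}. Since $z\partial_z$ acts on
$\Phi_\omega$ as $-\partial_s$, one may compute with any $\beta>0$.

\begin{example}
After rescaling $z$, returns to zero of Motzkin walks \cite{Wa} are counted by
\[
 f(z,u)=\Big(u(1-z)+(1-u)\sqrt{(1-z)/(1+z/3)}\Big)^{-1}.
\]
With $\beta=1$, $\mu=0$ and $\gamma=1/2$ we find $\Phi_1(s,t)=1/(s-it\sqrt{3s}/2)$.
Table~\ref{tab} gives the law $\mathcal H(\sqrt{3/2})$.
\end{example}

\begin{example}\label{ex:scales}
The size of the core of a planar map has two components, with $\gamma=0$ and $\gamma=2/3$
\cite{BFSS}. Any number of components is possible. With $H_k(z)=1-(1-z)^{2^{-k}}$, the series
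\[
 \sum_{k=1}^m\frac{(1-z)^{2^{-k}-1}}{1-uH_k(z)}
\]
has $m$ components of equal mass, with Mittag-Leffler laws on the scales $n^{1/2^k}$.
\end{example}

\begin{remark}\label{rem:adm}
Subsequences cannot be avoided. The rational series
$\sum z^n\big((1+\cos n)+(1-\cos n)u^n\big)$ has $f_n=2$, but $\PR(X_n=0)$ oscillates.

If $f(z,1)$ has one dominant singularity, then $w_n\to1$, and every sequence has an
admissible subsequence. In general, consider the roots of unity among the quotients of two
non-zero singularities of branches of $f(z,1)$, and let $q$ be a common multiple of their
orders. Each section $\sum_{m,k}f_{qm+a,k}z^mu^k$ is a polynomial or satisfies [A]. No
quotient of two distinct dominant singularities of a section is a root of unity. So its sum
\eqref{eq:w} does not vanish identically on any arithmetic progression. By the
Kronecker--Weyl theorem, the upper density of $\{m:w_m<\eta\}$ tends to $0$ with $\eta$. In
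this sense the theorem describes almost all sizes.
\end{remark}

\section{The classification theorem}\label{sec:class}

We now consider a single normalization of $X_n$. The condition $b_n\to\infty$ below is
automatic if $Y$ has no atoms.

\begin{theorem}[Classification of the limit laws]\label{thm:class}
For a non-degenerate real random variable $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are a series satisfying {\rm[A]} and sequences $a_n$ and $b_n\to\infty$ such
that $(X_n-a_n)/b_n\xrightarrow{d}Y$ as $n\to\infty$ with $f_n>0$.
\item[(b)] There are $c\in\R$ and rational numbers $\beta>0$ and $0<\gamma\le1$ such that $Y+c$
is $(\beta,\gamma)$-algebraic, and $Y$ is bounded if $\gamma=1$.
\end{enumerate}
More precisely, if (a) holds, then along each admissible sequence $b_n$ is asymptotic to a
constant times some $n^\gamma$, and (b) holds with this $\gamma$ and the exponent $\beta$ of the
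normalized series.
\end{theorem}

\begin{proof}[Proof that (a) implies (b)]
Apply Theorem~\ref{thm:main}, and discard the components of mass zero. If some $\gamma_j=1$, or
if two of the $\mu_j$ differ, put $\gamma=1$ and $\mu=0$. Otherwise let $\mu$ be the common centre
and $\gamma=\max\gamma_j$. Then $\gamma>0$, since a tight sequence $X_n-\mu n$ is incompatible with
(a). In both cases $(X_n-\mu n)/n^\gamma$ converges to $\nu^{\mu,\gamma}$, which is a
non-degenerate $(\beta,\gamma)$-algebraic law. The convergence of types theorem
\cite[Section VIII.2]{Fe} finishes the proof.
\end{proof}

For the converse we have to discretize a continuous law while keeping both algebraicity and
positivity. We first construct an algebraic series whose coefficients may be negative. We
show that it is close to a non-algebraic series with non-negative coefficients, and then we
repair the signs by adding an algebraic series of negligible mass.

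\begin{proof}[Proof that (b) implies (a)]
We may assume $c=0$.

Let $\gamma=1$. Then $\E(1-xY)^{-\beta}$ is analytic and algebraic near $x=0$. Choose an
increasing affine image $Y'$ of $Y$ with values in $[0,1]$. The series
$f=\E(1-z+z(1-u)Y')^{-\beta}$ satisfies [A]. Its parameter $X_n$ is binomial with $n$ trials
and random success probability $Y'$. So $X_n/n\xrightarrow{d}Y'$.

Now let $\gamma<1$ and $\alpha=1/\gamma$. We may assume $\beta>2$. We will construct an algebraic
series $\tilde f$ with coefficients $\tilde f_{nk}\ge0$, supported in $|k|\le L(n+1)$ for some
integer $L$, such that $\sum_k\tilde f_{nk}\sim n^{\beta-1}$ and its parameter divided by
$n^\gamma$ tends to $Y$. Then $f=u^L\tilde f(zu^L,u)$ proves (a). An atom of $Y$ at $0$ can be
restored by taking a convex combination of $\tilde f$ and $\Gamma(\beta)(1-z)^{-\beta}$. So we
assume $\PR(Y=0)=0$. The letter $\delta$ denotes a positive constant that may decrease from line
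to line.

\medskip\emph{Step 1: an algebraic series.} Let $m=\lceil\alpha/2\rceil$, so that
$\alpha/2\le m<\alpha$. Let $\eta\in(0,1/2]$ be a small rational number, chosen later. For
$|z|<1$ and $u=e^{i\tau}$, $|\tau|\le\pi$, put
\begin{gather*}
 S=1-z,\qquad q=\sin^{2m}(\tau/2),\qquad V=q+(1-q)S^2,\\
 T=2V^{1/(2m)},\qquad v=ST^{-\alpha}+T^\eta .
\end{gather*}
As $V$ is a convex combination of $1$ and $S^2$, it is non-zero and its argument lies between
$0$ and $2\arg S$. Since $\alpha/m\le2$, we get $|\arg(ST^{-\alpha})|\le|\arg S|<\pi/2$. Hence
$\Re v\ge\Re T^\eta\ge|T|^\eta/2>0$, and we may define
\[
 g(z,u)=\sum_\pm\frac12\Big(1\pm\frac{\sin\tau}T\Big)\,T^{-\alpha\beta}B_\pm(v).
\]
This function is algebraic in $(z,u)$ and holomorphic for $|z|<1$. Its coefficients $g_{nk}$ are
real, because conjugating the coefficients exchanges the two summands. Since
$V=1-(1-q)z(2-z)$ and $q$ is a Laurent polynomial in $u$ of degree $m$, we have $g_{nk}=0$ for
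$|k|>mn+1$. Moreover, $|V|\ge\Re(Ve^{-i\arg S})\ge q\,\Re S/|S|$, so
\begin{equation}\label{eq:sin}
 |\sin\tau/T|\le|S|/\Re S .
\end{equation}

\medskip\emph{Step 2: comparison with a model.} Define
\[
 M(z,\tau)=\int_0^\infty x^{\beta-1}e^{-x(S+|\tau|^{\alpha+\eta})}\varphi(x^\gamma\tau)\,dx .
\]
For $\tau\ne0$ this equals $|\tau|^{-\alpha\beta}B_{\operatorname{sgn}\tau}(v_0)$, where
$v_0=S|\tau|^{-\alpha}+|\tau|^\eta$. We claim that, for suitable $\eta$,
\begin{equation}\label{eq:close}
 \int_{|z|=1-1/n}\ \sup_\tau|g-M|\ |dz|=O(n^{\beta-1-\delta}).
\end{equation}
On this circle $\Re S\ge1/n$. Fix $\gamma_1$ with $\gamma<\gamma_1<1/m$, and let
$0<\kappa<(1-m\gamma_1)/2$.

First consider the arc $|S|\le n^{\kappa-1}$. We show that $g-M=O(n^{\beta+\kappa-\delta_1})$ there,
with $\delta_1>0$ independent of $\eta$ and of the small number $\kappa$.
\begin{itemize}
\item Let $|\tau|\le n^{-\gamma_1}$. Then $T=O(n^{-\gamma_1})$, so
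$|ST^{-\alpha}|\ge c\,n^{\alpha\gamma_1-1}$. By \eqref{eq:B}, the three functions
$T^{-\alpha\beta}B_\pm(v)$ and $M$ all equal $\Gamma(\beta)S^{-\beta}+O(n^{\beta-\delta_1})$. The two
weights in $g$ have sum $1$ and are $O(n^\kappa)$ by \eqref{eq:sin}.
\item Let $n^{-\gamma_1}\le|\tau|\le n^{-\gamma/2}$. Then $T=|\tau|(1+O(n^{-\delta_1}))$ and
$\sin\tau/T=\operatorname{sgn}\tau+O(n^{-\delta_1})$. Since $|S|\le n^\kappa\Re S$, we have
$v-v_0=O(n^{\kappa-\delta_1}\Re v_0)$. By \eqref{eq:B} and Cauchy's estimate,
$B_\pm(v)-B_\pm(v_0)=O(n^{\kappa-\delta_1}(\Re v_0)^{-\beta})$. Finally,
$|\tau|^{-\alpha\beta}(\Re v_0)^{-\beta}\le n^\beta$.
\item Let $|\tau|\ge n^{-\gamma/2}$. Then $|T|\asymp|\tau|$, and by \eqref{eq:B} both $g$ and $M$
are $O(|\tau|^{-(\alpha+\eta)\beta})=O(n^{3\beta/4})$.
\end{itemize}
So this arc contributes $O(n^{\beta-1+2\kappa-\delta_1})$. We fix $\kappa<\delta_1/2$.

Now consider the rest of the circle. If $|ST^{-\alpha}|$ exceeds a large constant, then
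$T^{-\alpha\beta}B_\pm(v)=O(|S|^{-\beta})$. Otherwise $|T|\ge c|S|^\gamma$, and this function is
$O(|T|^{-(\alpha+\eta)\beta})=O(|S|^{-\beta(1+\eta\gamma)})$. The same holds for $M$. With
\eqref{eq:sin} we obtain $|g|+|M|=O(n|S|^{1-\beta(1+\eta\gamma)})$. The integral of this bound over
$|S|\ge n^{\kappa-1}$ is $O(n^{\beta-1-\kappa(\beta-2)+\beta\eta\gamma})$. Choosing $\eta$ with
$\beta\eta\gamma<\kappa(\beta-2)$ proves \eqref{eq:close}.

The function $g-M$ of $(z,\tau)$ is definable in $\R_{\rm an}$. By (T1), its $k$-th Fourier
coefficient in $\tau$ is $O(\sup_\tau|g-M|/(1+|k|))$, uniformly in $z$. Put
$\pi_n(x)=x^{n+\beta-1}e^{-x}/n!$. Cauchy's formula and \eqref{eq:close} give
\begin{equation}\label{eq:g}
 g_{nk}=\int_0^\infty\frac{\pi_n(x)}{2\pi}\int_{-\pi}^\pi
 e^{-x|\tau|^{\alpha+\eta}}\varphi(x^\gamma\tau)e^{-ik\tau}\,d\tau\,dx
 +O\Big(\frac{n^{\beta-1-\delta}}{1+|k|}\Big).
\end{equation}

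\medskip\emph{Step 3: a positive model.} Let $p_{nk}$ be the double integral in \eqref{eq:g},
with $e^{-x|\tau|^{\alpha+\eta}}$ replaced by $(1-|\tau|)_+$. The Fej\'er kernel is non-negative, so
$p_{nk}\ge0$. For $|\tau|\le\pi$,
\[
 \sum_kp_{nk}e^{ik\tau}=(1-|\tau|)_+\int_0^\infty\pi_n(x)\varphi(x^\gamma\tau)\,dx .
\]
The weight $\pi_n$ has mass asymptotic to $n^{\beta-1}$ and concentrates at $x\sim n$. Hence
$n^{1-\beta}\sum_kp_{nk}\delta_{k/n^\gamma}$ converges weakly to the law of $Y$.

Put $h_x(\tau)=e^{-x|\tau|^{\alpha+\eta}}-(1-|\tau|)_+$, a function of uniformly bounded variation.
We claim that
\begin{equation}\label{eq:J}
 \int_{-\pi}^\pi h_x(\tau)\varphi(x^\gamma\tau)e^{-ik\tau}\,d\tau
 =O\Big(\frac{(1+x)^{-\delta}}{1+|k|}\Big).
\end{equation}
For $x\le1$ this holds because $\varphi$ has bounded variation on compact intervals. For $x>1$,
split the integral at $|\tau|=\tau_0=x^{\eps-\gamma}$, with $\eps>0$ small.

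On $|\tau|\le\tau_0$, the supremum and the variation of $h_x$ are
$O(x^{\eps(\alpha+\eta)-\gamma\eta}+\tau_0)$. The variation of $\varphi(x^\gamma\tau)$ is
$O(x^{\eps\alpha})$, by part 1 of Lemma~\ref{lem:law}. So for small $\eps$ the product has
supremum and variation $O(x^{-\delta})$, which suffices.

On $|\tau|\ge\tau_0$, part 3 of Lemma~\ref{lem:law} shows that $\varphi(x^\gamma\tau)$ is
$O(x^{-\delta})$, and so are the integrals of $e^{-ik\tau}\partial_\tau\varphi(x^\gamma\tau)$ over all
subintervals. The first bound settles $k=0$. For $k\ne0$, integrate by parts and use both
bounds together with the bounded variation of $h_x$. This proves \eqref{eq:J}.

From \eqref{eq:g} and \eqref{eq:J} we get, for a rational $\delta\in(0,1)$ and all $n$ and $k$,
\begin{equation}\label{eq:gp}
 |g_{nk}-p_{nk}|\le C\,\frac{(n+1)^{\beta-1-\delta}}{1+|k|}.
\end{equation}

\medskip\emph{Step 4: repairing the signs.} With $L=2m+2$, let
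\[
 N(z,u)=(1-z)^{\delta-\beta}\sum_\pm\sum_{j=0}^{L-1}u^{\pm j}(1-zu^{\pm L})^{-\delta/2}.
\]
This series is algebraic, has non-negative coefficients, and is supported in $|k|\le L(n+1)$.
If $|k|\le mn+1$, then $|k|=Ll+j$ with $l\le n/2$ and $0\le j<L$. Therefore
\[
 N_{nk}\ge c\,(n-l+1)^{\beta-1-\delta}(l+1)^{\delta/2-1}
 \ge c'\,\frac{(n+1)^{\beta-1-\delta}}{1+|k|}.
\]
By \eqref{eq:gp}, the series $\tilde f=g+KN$ has non-negative coefficients for a large constant
$K$. On the other hand, $\sum_kN_{nk}=O(n^{\beta-1-\delta/2})$. Also
$\sum_{|k|>mn+1}p_{nk}=o(n^{\beta-1})$, because $\gamma<1$. Together with \eqref{eq:gp} this gives
$\sum_k|\tilde f_{nk}-p_{nk}|=o(n^{\beta-1})$. So $\tilde f$ has the required limit law.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Which laws, on which scales}

When all moments are finite, the tail of the limit law determines the scale.

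\begin{corollary}\label{cor:moments}
Let $Y$ and $\gamma$ be as in Theorem~\ref{thm:class}(b). If all moments of $Y$ are finite, then
\[
 0<\limsup_{k\to\infty}\ k^{\gamma-1}\,(\E|Y|^k)^{1/k}<\infty .
\]
In particular, the exponential, Gamma, Gumbel and log-normal distributions are never limit
laws of a series satisfying {\rm[A]}. The normal, half-normal and Rayleigh distributions occur
only with $\gamma=1/2$.
\end{corollary}

\begin{proof}
The assertion is invariant under translation, so let $c=0$. The function $A$ is $C^\infty$ at
$0$, so its convergent Puiseux series there is its Taylor series
\begin{equation}\label{eq:taylor}
 A(t)=\sum_{k\ge0}\frac{\Gamma(\beta+\gamma k)}{\Gamma(\beta)\,k!}\,\E Y^k\,(it)^k .
\end{equation}
The radius of convergence is finite. Otherwise $A$ would be a polynomial that is bounded on
$t>0$, which forces $Y=0$. Now apply Stirling's formula, and bound the odd absolute moments by
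the even ones.
\end{proof}

The following is a converse to the schemes of \cite{Wa} and \cite{DS}. It shows that the
counting sequence alone decides which of the two laws is possible.

\begin{corollary}\label{cor:half}
Let $f$ satisfy {\rm[A]} with $f_n\sim C\rho^{-n}n^\lambda$, and suppose that
$(X_n-a_n)/b_n\xrightarrow{d}Y$.
\begin{enumerate}
\item If $Y$ is half-normal, then $b_n\asymp\sqrt n$ and $\lambda\in\Z$.
\item If $Y$ is Rayleigh, then $b_n\asymp\sqrt n$ and $\lambda\in\Z+\frac12$.
\end{enumerate}
\end{corollary}

\begin{proof}
After normalization, $w_n\to1$ and $\beta\equiv\lambda$ modulo $1$. Every sequence has an admissible
subsequence, so Theorem~\ref{thm:class} and Corollary~\ref{cor:moments} give $\gamma=1/2$ and
$b_n\asymp\sqrt n$. Neither density is smooth at the endpoint of its support. So $c=0$ by
Lemma~\ref{lem:law}.

For $\mathcal H(\sqrt2)$ we have $\E Y^k/k!=1/\Gamma(1+k/2)$. With $x=it$, the odd part of
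\eqref{eq:taylor} is a non-zero multiple of
\[
 J_\beta(x)=x\,{}_2F_1\big(\beta+\tfrac12,1;\tfrac32;x^2\big)=(1-x^2)^{-\beta}I(x),\qquad
 I(x)=\int_0^x(1-y^2)^{\beta-1}dy,
\]
by Euler's transformation. So $I$ must be algebraic. Continuation around $\pm1$ rotates $I$ by the
angle $2\pi\beta$ about the point $\pm I(1)\neq0$. If $\beta\notin\Z$, one rotation followed by the
inverse of the other is a non-zero translation. Then $I$ has infinitely many branches, a
contradiction.

For $\mathcal R(\sqrt2)$ we have $\E Y^k/k!=\sqrt\pi/\Gamma((k+1)/2)$. The even part of
\eqref{eq:taylor} is $1$ plus a non-zero multiple of $xJ_{\beta+1/2}(x)$. Hence
$\beta+\frac12\in\Z$.
\end{proof}

\subsection{Context-free specifications}

Consider a system $y_i=P_i(z,u,y_1,\dots,y_m)$ of polynomial equations with non-negative
coefficients. We view its monomials as the rules of a weighted grammar, and we assume that
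there are finitely many derivation trees of each degree in $z$. The generating functions $y_i$ of
these trees are called \emph{context-free}. No irreducibility is assumed. Context-free series are
algebraic. They are closed under sums, products, rescaling of $z$, the operator $z\partial_z$, and
taking sections. We refer to \cite{BD} and \cite[Section VII.6]{FS} for background.

\begin{theorem}[Limit laws for context-free specifications]\label{thm:cf}
Let $f$ be context-free and not a polynomial. There is an integer $q\ge1$ such that the
decomposition of Theorem~\ref{thm:main} holds along each full residue class modulo $q$ on which
$f_n$ is not eventually zero, with $\beta$ depending on the class. Every component of positive mass
has
\[
 \gamma_j\in\{0\}\cup\{1,\tfrac12,\tfrac14,\tfrac18,\dots\},
\]
and all these values occur.
\end{theorem}

Thus the scale $n^{2/3}$ of map cores \cite{BFSS} and the scale $n^{3/4}$ of heights in Tamari
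intervals \cite{Ch} cannot arise for any letter count in any unambiguous context-free language.

Call a context-free series $H$ \emph{finite} if $H(1,1)<\infty$. We always discard the unknowns that
vanish and those on which the series under study does not depend.

\begin{lemma}\label{lem:cfstruct}
A context-free series that converges for $|z|<1$, $u=1$ is a polynomial with non-negative
coefficients in finite series and in series $1/(1-H)$, where $H$ is context-free, $H(0,u)=0$ and
$H(1,1)=1$.
\end{lemma}

\begin{proof}
We use induction over the strongly connected components of the system. There is nothing to prove
for an unknown that does not depend on itself. For any other component, let $J(r)$ be its Jacobian
matrix, evaluated at the solution at $(r,1)$, $0<r<1$. This matrix is irreducible. Differentiating the
equations in $z$ gives $y'\ge J(r)y'$ with $y'>0$. So the spectral radius of $J(r)$ is at most $1$.
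Each non-zero entry increases with $r$ and lies on a cycle. Hence $J(1)$ is finite, with spectral
radius at most $1$.

If the component is non-linear, one of its unknowns occurs in $J$. This unknown is finite, and then
so are all the others in the component.

If the component is linear, then $y=(I-J)^{-1}b$, where $b$ is a polynomial vector in earlier unknowns.
Cut the paths counted by $(I-J)^{-1}$ at their visits to a fixed index. Each entry takes the form
$H_1+H_2(1-H)^{-1}H_3$, where the four series count paths without intermediate visits to that index.
They are finite, because a proper principal submatrix of $J(1)$ has spectral radius less than $1$. Our
assumption on trees gives $H(0,u)=0$, and convergence for $r<1$ gives $H(1,1)\le1$. If $H(1,1)<1$, then
$(1-H)^{-1}$ is finite.
\end{proof}

Call a characteristic function $\chi$ \emph{light} if $\chi(\tau)=1+im\tau+O(\tau^2)$ as
$\tau\downarrow0$, with $m$ real. Call it \emph{heavy} with exponent $e\in\{1,\frac12,\frac14,\dots\}$ if
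$|1-\chi|\asymp\Re(1-\chi)\asymp\tau^e$. Products and convex combinations of such functions are light
if all constituents are light. Otherwise they are heavy, with the smallest exponent present. Recall
also that $\Re(1-\chi)\ge c\tau^2$ near $0$ unless $\chi\equiv1$. So a light or heavy $\chi\not\equiv1$
satisfies $|1-\chi|\asymp\tau^e$ with $e\in2^{\Z}$.

The halving of exponents in the next proof is the mechanism behind the dyadic singularities of
\cite{BD}. Here we must also exclude cancellations in the complex direction.

\begin{lemma}\label{lem:cfchar}
Let $H\ne0$ be finite and $(\lambda_1,\lambda_2)\in\R^2\setminus\{0\}$. Then
$\chi_H(\tau)=H(e^{i\lambda_1\tau},e^{i\lambda_2\tau})/H(1,1)$ is light or heavy.
\end{lemma}

\begin{proof}
We argue again by induction over the components, and only components with a cycle need attention.
All unknowns are finite. Their characteristic functions have Puiseux expansions at $0$ and satisfy
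\[
 \chi_i=\sum_{r}p_r\,\kappa_r\prod_j\chi_j^{m_{rj}}.
\]
Here $r$ runs over the rules for $y_i$, the numbers $p_r>0$ have sum $1$, and $j$ runs over the
component. By induction, each $\kappa_r$ is a light or heavy characteristic function. Put
\[
 d_i=1-\chi_i,\qquad \eta_i=\sum_rp_r(1-\kappa_r),\qquad x=\max_r|1-\kappa_r|,
\]
where the maximum is over all rules of the component. Then
\begin{equation}\label{eq:sys}
 d=Md+\eta-Q(d)+O(x|d|+|d|^3).
\end{equation}
The entries of $Q$ are quadratic forms with non-negative coefficients. The matrix
$M=(\sum_rp_rm_{rj})_{i,j}$ is irreducible and similar to $J(1)$, so its spectral radius is at most $1$.

If it is less than $1$, then $d=(I-M)^{-1}\eta+O(x^2)$. As $(I-M)^{-1}$ has positive entries, the
claim follows.

Suppose that it equals $1$. Then $Q\ne0$, since in a linear component $M$ is substochastic and some
row has sum less than $1$. Let $\ell$ and $v$ be positive left and right Perron vectors with
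$\ell\cdot v=1$, and put $\lambda=\ell\cdot d$. The matrix $I-M$ is invertible on the kernel of $\ell$. So
\eqref{eq:sys} gives, with $c=\ell\cdot Q(v)>0$,
\begin{equation}\label{eq:crit}
 d=\lambda v+O(x+|\lambda|^2),\qquad
 \ell\cdot\eta=c\lambda^2+O(x|\lambda|+x^2+|\lambda|^3).
\end{equation}

Assume first that some $\kappa_r$ is heavy, or that all are light and $\ell\cdot\eta$ has a non-zero
linear term. Then $|\ell\cdot\eta|\asymp x\asymp\tau^e$ with $e\in\{1,\frac12,\dots\}$, and
$c\lambda^2\sim\ell\cdot\eta$. Since $\Re(\ell\cdot\eta)\ge0$, we have
$|\Re\lambda|\asymp|\lambda|\asymp\tau^{e/2}$. So every $\chi_i$ is heavy with exponent $e/2$.

In the remaining case all $\kappa_r$ are light and $\ell\cdot\eta=O(\tau^2)$. Then \eqref{eq:crit} gives
$d=O(\tau)$, and the Puiseux expansion gives $d=a\tau+o(\tau)$ for a complex vector $a$. Taking real
parts in \eqref{eq:sys} shows that $\Re a=M\Re a$. So $\Re a$ is a non-negative multiple of $v$. If it is
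non-zero, every $\chi_i$ is heavy with exponent $1$.

Otherwise $\chi_i=1+im_i\tau+o(\tau)$ with $m_i$ real. Replace $\chi_i$ by $\chi_ie^{-im_i\tau}$. This gives
a system of the same form, whose $\kappa_r$ are still light, and now $d=o(\tau)$. By \eqref{eq:crit},
$\ell\cdot\eta=o(\tau^2)$, which forces every $\kappa_r\equiv1$. Then \eqref{eq:crit} reads
$c\lambda^2=O(|\lambda|^3)$, so $d=0$ near $0$. Hence the original $\chi_i$ are light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
By Remark~\ref{rem:adm} we may replace $f$ by a section in which no quotient of two distinct
dominant singularities is a root of unity. We normalize it and write it as in
Lemma~\ref{lem:cfstruct}.

Let $|\omega|=1$, and suppose that $\omega$ is not a root of unity. For each factor $1/(1-H)$, the equation
$H(\omega e^{-i\mu t},e^{it})=1$ requires $\omega^ne^{it(k-\mu n)}=1$ for every monomial $z^nu^k$ of $H$. This
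fails at $t=0$ and for all but countably many $t$. So $f$ is bounded near $(\omega,1)$ and near almost all
points $(\omega e^{-i\mu t},e^{it})$. It follows that $c_\omega=0$ in \eqref{eq:w}, and that $\nu_\omega=0$ on
every scale. Hence $w_n\to1$, and only the roots of unity in $\Omega$ matter. The conclusion of
Theorem~\ref{thm:main} therefore holds along full residue classes.

Now fix $\mu$ and a rational $\gamma\in(0,1)$ that is not a power of $2$. For a factor $1/(1-H)$, let $(N,K)$
be a random pair with probability generating function $H$. Put $Z=K-\mu N$ and
\[
 D(\eps,\tau)=1-H(e^{-\eps-i\mu\tau},e^{i\tau})=1-\E\,e^{-\eps N+i\tau Z}.
\]
The Puiseux exponent of $1-H(z,1)$ at $z=1$ is the same along the real axis as along the unit circle.
So Lemma~\ref{lem:cfchar} gives $D(\eps,0)\asymp\eps^a$ with $a\in2^\Z$. It also shows that
$D(0,\tau)\equiv0$ or $|D(0,\tau)|\asymp|\tau|^e$ with $e\in2^\Z$. By the Cauchy--Schwarz inequality,
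\[
 |D(\eps,0)+D(0,\tau)-D(\eps,\tau)|=\big|\E(1-e^{-\eps N})(1-e^{i\tau Z})\big|
 \le\sqrt{2D(\eps,0)\,|D(0,\tau)|}.
\]
Since $\gamma e\ne a$, the ratio $D(\eps,0)/D(\eps,\eps^\gamma t)$ tends to $0$ or to $1$, independently of
$t\ne0$. The finite factors tend to their values at $(1,1)$. At $t=0$, each term of the polynomial in
Lemma~\ref{lem:cfstruct} has a finite limit after multiplication by $\eps^\beta$. Therefore $\Phi_1(1,t)$
does not depend on $t\ne0$. By \eqref{eq:laplace}, the measure $\nu_1$ is concentrated at $0$, and then so is
every $\nu_\omega$. No component of positive mass has exponent $\gamma$.

Finally, the series $H_k$ of Example~\ref{ex:scales} satisfy $H_0=z$ and $H_k=(H_{k-1}+H_k^2)/2$. So
$1/(1-uH_k)$ is context-free. For $k\ge1$ it has $\Phi_1(s,t)=1/(s^\gamma-it)$ with $\gamma=2^{-k}$. The
values $\gamma=1$ and $\gamma=0$ come from $1/((1-z)(1-uz))$ and $1/(1-z)$.
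\end{proof}

\end{document}
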